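\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\nord}{\mbox{\scriptsize ${\circ\atop\circ}$}}

\begin{document}

\title[Zhu algebras for the Heisenberg VOA]{A short determination of the level two Zhu algebra for the Heisenberg vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Addabbo and Barron that presents the level two Zhu algebra for the Heisenberg vertex operator algebra, with any conformal element, by generators and relations. The proof works directly from the definition. Its main step is that, to leading order, the circle product $u\circ_n v$ is the product of the polynomials $\binom{L(-1)+L(0)+n}{2n+1}u$ and $v$. Lagrange interpolation then gives a spanning set for the level $n$ Zhu algebra, and the zero mode action carries this set to a basis of a direct sum of matrix algebras over $\C[x]$. The argument is the same for all $n$, so it also reproves the theorem of Damiolini, Gibney, and Krashen on all higher levels, without enveloping algebras or mode transition algebras.
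\end{abstract}

\maketitle

\section{Introduction}

The rank one Heisenberg vertex operator algebra $M_a(1)$, with conformal element $\omega_a=\frac12\alpha(-1)^2\mathbf 1+a\alpha(-2)\mathbf 1$ for $a\in\C$, is the first test for any method of computing higher level Zhu algebras. In \cite[Theorem 7.1]{AB2}, Addabbo and Barron presented its level two Zhu algebra by five generators and thirteen relations, and deduced that
\[
A_2(M_a(1))\cong A_1(M_a(1))\oplus(\C[x]\otimes M_2(\C)).
\]
In this paper we give a short proof of their theorem, including the presentation and the identification of the generators. We first show that for every $n\in\N$ the zero mode action gives an isomorphism
\begin{equation}\label{intro-iso}
A_n(M_a(1))\cong\bigoplus_{j=0}^n\C[x]\otimes M_{p(j)}(\C),
\end{equation}
where $p(j)$ is the number of partitions of $j$. The presentation at level two is then a calculation with $2\times2$ matrices.

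The idea is to regard $M_a(1)$ as a polynomial ring with the derivation $D=L(-1)+L(0)$. Up to terms of lower polynomial degree, the circle relations say that $(D+n)(D+n-1)\cdots(D-n)=0$. Modulo these relations, the generator $\alpha(-1)\mathbf 1$ splits into $2n+1$ eigenvectors for $D$, and these behave in zero modes exactly as the operators $\alpha(-n),\dots,\alpha(n)$. Their eigenvalues show which monomials in them can be discarded, and the remaining monomials act by a triangular basis of the right side of \eqref{intro-iso}.

\subsection{Background and motivation}

The algebra $A_0(V)$ of a vertex operator algebra $V$ was introduced by Zhu \cite{Z}, and the algebras $A_n(V)$ by Dong, Li, and Mason \cite{DLM}. For $V=M_a(1)$, level zero was computed by Frenkel and Zhu \cite{FZ}, and level one by Barron, Vander Werf, and Yang \cite{BVY}. The level two computation in \cite{AB2} uses the level one result and the recursions of \cite{AB1}. It reduces an infinite generating set to five elements in many stages, and then finds the relations among them. Recently, Vander Werf \cite{VW} has studied the circle relations for general $V$ by means of such recursions.

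The isomorphism \eqref{intro-iso} was conjectured in \cite{AB1}, \cite{AB2} and proved by Damiolini, Gibney, and Krashen \cite[Section 7]{DGK1}, who extended it to all ranks in \cite{DGK2}. Theirs is the simplest earlier proof known to us. It rests on the realization of $A_n(V)$ as a subquotient of the completed universal enveloping algebra of $V$ (see \cite{FZ} and He \cite{H}), and on the description of that enveloping algebra in terms of the Heisenberg Lie algebra. It then computes the mode transition algebras $\mathfrak A_n$, shows that they are unital, and applies a splitting theorem to an exact sequence $\mathfrak A_n\to A_n(V)\to A_{n-1}(V)\to0$. In related earlier work, van Ekeren \cite{vE} described the higher level Zhu algebras of universal enveloping vertex algebras using universal properties.

Thus the isomorphisms proved here are known, and our contribution is the proof. It uses none of the results just described. We assume only that $A_n(V)$ is an algebra acting by zero modes (Theorem \ref{DLM-thm}) and the standard construction of $M_a(1)$ and its Fock modules. The upper bound on $A_n(M_a(1))$, which is the difficult part of the problem, is Lemma \ref{circle-lem} and Proposition \ref{span-prop}.

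Several ingredients come from earlier work. The filtration by the number of modes, and the use of Fock modules to test relations, appear in \cite{AB1} and \cite{AB2}. The level two generators, the change of variables, and the zero modes in Lemma \ref{level-two-lem} are those of \cite{AB2}; we recompute the zero modes. The operators in Lemma \ref{basis-lem} are the counterparts of the elements that give the matrix units in \cite[Section 7]{DGK1}. Eqn.\ \eqref{binomial} is an exact form of the familiar congruence $e^{tL(-1)}u\equiv(1+t)^{-\wt u}u$ modulo the image of $D$ (cf.\ \cite{Z}, \cite{vE}). We have not seen the diagonalization of $D$ in Section \ref{span-section} used to compute $A_n(V)$.

\subsection{Organization}

In Sections 2 and 3, we recall the algebras $A_n(V)$ and the Heisenberg vertex operator algebra. In Section 4, we find a spanning set for $A_n(M_a(1))$. In Section 5, we compute its zero mode action and prove \eqref{intro-iso}. In Section 6, we deduce the theorem of Addabbo and Barron.

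\section{The algebras $A_n(V)$ and the zero mode action}

Let $V$ be a vertex operator algebra, let $n\in\N=\{0,1,2,\dots\}$, and set $D=L(-1)+L(0)$. For $u,v\in V$ with $u$ of homogeneous weight, define
\begin{align*}
u\circ_n v&=\res_t\frac{(1+t)^{\wt u+n}}{t^{2n+2}}\,Y(u,t)v,\\
u*_n v&=\sum_{m=0}^n(-1)^m\binom{m+n}{n}\res_t\frac{(1+t)^{\wt u+n}}{t^{n+m+1}}\,Y(u,t)v,
\end{align*}
and let the {\it zero mode} $o(u)$ on a module be the coefficient of $t^{-\wt u}$ in $Y(u,t)$. All three are extended linearly in $u$. Let $O_n(V)$ be the sum of $DV$ and the span of all $u\circ_n v$, and set $A_n(V)=V/O_n(V)$.

\begin{thm}\label{DLM-thm}\cite[Sections 2 and 3]{DLM}
The product $*_n$ makes $A_n(V)$ an associative algebra with identity $\mathbf 1+O_n(V)$. If $\M=\bigoplus_{j\in\N}\M(j)$ is an $\N$-gradable weak $V$-module and $j\le n$, then $u+O_n(V)\mapsto o(u)|_{\M(j)}$ is a well-defined algebra homomorphism $A_n(V)\to\End\M(j)$.
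\end{thm}

If $u$ has homogeneous weight, then $L(-1)^{k+1}u=(D-\wt u-k)L(-1)^ku$, since $L(-1)^ku$ has weight $\wt u+k$. By induction on $k$,
\begin{equation}\label{binomial}
\frac{1}{k!}L(-1)^ku=\binom{D-\wt u}{k}u\qquad\text{for }k\in\N,
\end{equation}
where $\binom{\xi}{k}$ denotes the polynomial $\xi(\xi-1)\cdots(\xi-k+1)/k!$.

\section{The Heisenberg vertex operator algebra and its Fock module}

The facts in this section are standard; see \cite[Sections 6.2 and 6.3]{LL}. From now on $V=M_a(1)$. We identify $V$ with the polynomial ring
\[
V=\C[h_1,h_2,\dots],\qquad \alpha(-k_1)\cdots\alpha(-k_r)\mathbf 1=h_{k_1}\cdots h_{k_r}.
\]
For $k>0$, the operator $\alpha(-k)$ is multiplication by $h_k$ and $\alpha(k)=k\,\partial/\partial h_k$, while $\alpha(0)=0$. {\it Juxtaposition of elements of $V$ always denotes the product of polynomials, and not $*_n$.} For every $a\in\C$, the operators $L(0)$ and $L(-1)$ are the derivations given by $L(0)h_k=kh_k$ and $L(-1)h_k=kh_{k+1}$. Hence $D$ is a derivation, and \eqref{binomial} gives
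\begin{equation}\label{h-from-D}
h_{k+1}=\binom{D-1}{k}h_1.
\end{equation}

We write $V_j$ for the subspace of weight $j$, and $V^r$ for the span of the monomials $h_{k_1}\cdots h_{k_r}$ of {\it length} $r$. Set $F_r=\bigoplus_{s\le r}V^s$, with $F_{-1}=0$. Note that $DV^r\subset V^r$.

Let $\M=\C[x]\otimes V$, where $\alpha(0)$ acts as multiplication by $x$ and the other $\alpha(m)$ act on the second factor. This is an $\N$-gradable weak $V$-module with $\M(j)=\C[x]\otimes V_j$. On both $V$ and $\M$, the vertex operators are
\begin{equation}\label{Y-formula}
Y(h_{k_1+1}\cdots h_{k_r+1},t)=\sum_{m_1,\dots,m_r\in\Z}\Bigl(\prod_{i=1}^r\binom{-m_i-1}{k_i}t^{-m_i-k_i-1}\Bigr)\nord\alpha(m_1)\cdots\alpha(m_r)\nord,
\end{equation}
where normal ordering moves the $\alpha(m)$ with $m\ge0$ to the right.

For a partition $\lambda=(\lambda_1,\dots,\lambda_l)$, possibly empty, write $|\lambda|=\sum_i\lambda_i$, $h_\lambda=\prod_ih_{\lambda_i}$, and $\alpha(\pm\lambda)=\prod_i\alpha(\pm\lambda_i)$. The $h_\lambda$ with $|\lambda|=j$ form a $\C[x]$-basis of $\M(j)$. Zero modes are $\C[x]$-linear by \eqref{Y-formula}, so Theorem \ref{DLM-thm} gives an algebra homomorphism
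\begin{equation}\label{define-o}
o:A_n(V)\longrightarrow B_n:=\bigoplus_{j=0}^n\End_{\C[x]}\M(j)\cong\bigoplus_{j=0}^n\C[x]\otimes M_{p(j)}(\C).
\end{equation}

\section{A spanning set for $A_n(M_a(1))$}\label{span-section}

Fix $n\in\N$ and set $q(\xi)=\binom{\xi+n}{2n+1}$. The roots of $q$ are the integers $-n,\dots,n$, and they are simple. We first compute the leading term of the circle product.

\begin{lem}\label{circle-lem}
If $u\in V^r$ and $v\in V^s$, then $u\circ_n v\equiv(q(D)u)\,v\pmod{F_{r+s-1}}$.
\end{lem}

\begin{proof}
We may assume that $u$ is a monomial. A term of \eqref{Y-formula} with some $m_i\ge0$ kills $\mathbf 1$ and sends $v$ into $F_{r+s-1}$. The other terms are multiplication operators, so their sum is multiplication by $Y(u,t)\mathbf 1=e^{tL(-1)}u$. Thus $u\circ_nv$ is congruent modulo $F_{r+s-1}$ to the product of $v$ with
\[
\res_t\frac{(1+t)^{\wt u+n}}{t^{2n+2}}\,e^{tL(-1)}u=\sum_{k=0}^{2n+1}\binom{\wt u+n}{2n+1-k}\binom{D-\wt u}{k}u=\binom{D+n}{2n+1}u,
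\]
where we have used \eqref{binomial} and then Vandermonde's identity.
\end{proof}

For $|m|\le n$, let $\ell_m(\xi)$ be the polynomial of degree $2n$ with $\ell_m(-k)=\delta_{m,k}$ for all integers $k$ with $|k|\le n$, and set
\[
b_m=\ell_m(D)h_1\in V^1.
\]
For a partition $\lambda$ whose parts are at most $n$, write $b_{\pm\lambda}=\prod_ib_{\pm\lambda_i}$.

\begin{prop}\label{span-prop}
The vector space $A_n(V)$ is spanned by the images of the elements
\begin{equation}\label{spanning-set}
b_{-\lambda}\,b_0^k\,b_\mu,\qquad k\in\N,\quad |\lambda|=|\mu|\le n.
\end{equation}
\end{prop}

\begin{proof}
Let $J$ be the ideal of the polynomial ring $V$ generated by $q(D)V$, and let $K=J+DV$. Both are graded by length. By Lemma \ref{circle-lem} and the inclusion $DV\subset O_n(V)$, we have
\[
K\cap V^r\subset O_n(V)+F_{r-1}.
\]
The elements \eqref{spanning-set} are homogeneous for length. By induction on length, it therefore suffices to show that they span $V/K$.

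Every $f\in\C[\xi]$ is congruent to $\sum_mf(-m)\ell_m$ modulo $q$, since the two agree at the roots of $q$. Hence
\[
f(D)h_1\equiv\sum_{|m|\le n}f(-m)\,b_m\pmod J.
\]
By \eqref{h-from-D}, it follows that the $b_m$ generate the ring $V/J$. Taking $f(\xi)=\xi\,\ell_m(\xi)$ gives $Db_m\equiv-mb_m \pmod J$. Since $D$ is a derivation commuting with $q(D)$, it preserves $J$, and in $V/J$ the monomial $b=b_{m_1}\cdots b_{m_r}$ satisfies
\[
Db=-(m_1+\cdots+m_r)\,b.
\]

If $m_1+\cdots+m_r\ne0$, this shows that $b\in K$. Otherwise $b=b_{-\lambda}b_0^kb_\mu$ with $|\lambda|=|\mu|$. In $V/J$ we have $Db_{-\lambda}=|\lambda|\,b_{-\lambda}$, and so
\[
q(|\lambda|)\,b_{-\lambda}=q(D)b_{-\lambda}=0.
\]
If $|\lambda|>n$, then $q(|\lambda|)\ne0$, so $b_{-\lambda}\in J$ and hence $b\in J$. The remaining monomials are those in \eqref{spanning-set}.
\end{proof}

\section{Zero mode action and the structure of $A_n(M_a(1))$}

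We now show that $o$ sends the spanning set \eqref{spanning-set} to a basis of $B_n$.

\begin{lem}\label{zero-mode-lem}
For $f_1,\dots,f_r\in\C[\xi]$, we have in $B_n$
\begin{equation}\label{zero-mode-formula}
o\Bigl(\prod_{i=1}^rf_i(D)h_1\Bigr)=\sum_{\substack{m_1+\cdots+m_r=0\\ |m_1|,\dots,|m_r|\le n}}f_1(-m_1)\cdots f_r(-m_r)\,\nord\alpha(m_1)\cdots\alpha(m_r)\nord.
\end{equation}
In particular, $o(b_{-\lambda}b_0^kb_\mu)=x^k\alpha(-\lambda)\alpha(\mu)$ for the elements \eqref{spanning-set}.
\end{lem}

\begin{proof}
Both sides are linear in each $f_i$, so we may take $f_i(\xi)=\binom{\xi-1}{k_i}$. Then \eqref{h-from-D} and \eqref{Y-formula} give \eqref{zero-mode-formula} without the bounds $|m_i|\le n$. A term vanishes on $\M(j)$, for $j\le n$, unless its positive indices add up to at most $n$. In that case its negative indices add up to at least $-n$, so all $|m_i|\le n$. This proves \eqref{zero-mode-formula}. When each $f_i$ is one of the $\ell_m$, at most one term survives, and this gives the last statement.
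\end{proof}

\begin{lem}\label{basis-lem}
The operators $\alpha(-\lambda)\alpha(\mu)$ with $|\lambda|=|\mu|\le n$ form a $\C[x]$-basis of $B_n$.
\end{lem}

\begin{proof}
Let $|\lambda|=|\mu|=j$. The operator $\alpha(\mu)$ kills $\M(i)$ for $i<j$. For $|\nu|=j$, it kills $h_\nu$ unless $\nu=\mu$, and $\alpha(\mu)h_\mu$ is a positive integer. So on $\M(j)$, the operator $\alpha(-\lambda)\alpha(\mu)$ is a positive integer times the matrix unit sending $h_\mu$ to $h_\lambda$. Ordered by $j$, these operators are thus obtained from the matrix units of $B_n$ by a triangular matrix with nonzero constants on the diagonal.
\end{proof}

\begin{thm}\label{A_n-thm}
For all $a\in\C$ and $n\in\N$, the homomorphism $o:A_n(M_a(1))\to B_n$ is an isomorphism, and the images of the elements \eqref{spanning-set} form a basis of $A_n(M_a(1))$. In particular, for $n\ge1$,
\[
A_n(M_a(1))\cong A_{n-1}(M_a(1))\oplus\bigl(\C[x]\otimes M_{p(n)}(\C)\bigr).
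\]
\end{thm}

\begin{proof}
The family \eqref{spanning-set} spans $A_n(V)$ by Proposition \ref{span-prop}, and $o$ sends it to a $\C$-basis of $B_n$ by Lemmas \ref{zero-mode-lem} and \ref{basis-lem}. Hence it is a basis and $o$ is bijective. The last statement follows from \eqref{define-o}.
\end{proof}

\section{The structure of $A_2(M_a(1))$}

Now let $n=2$, so that $B_2=\C[x]\oplus\C[x]\oplus(\C[x]\otimes M_2(\C))$. Let $\varepsilon_0,\varepsilon_1,\varepsilon_2$ be the identity elements of the three summands. Let $e_{ij}$ be the matrix units of the last summand for the ordered basis $(h_1^2,h_2)$ of $\M(2)$. Set
\[
N_1=\alpha(-1)\alpha(1),\quad N_2=\alpha(-2)\alpha(2),\quad P=\alpha(-2)\alpha(1)^2,\quad Q=\alpha(-1)^2\alpha(2).
\]
Applying these operators to $\mathbf 1$, $h_1$, $h_1^2$, and $h_2$, we find that in $B_2$
\begin{equation}\label{matrices}
N_1+N_2=\varepsilon_1+2\varepsilon_2,\qquad N_2=2e_{22},\qquad P=2e_{21},\qquad Q=2e_{12}.
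\end{equation}

\begin{lem}\label{level-two-lem}
In $B_2$ we have
\begin{align*}
o(h_1)&=x,\\
o(h_1^2)&=x^2+2N_1+2N_2,\\
o(h_1h_4)&=-x^2-4N_1-10N_2,\\
o(h_1^2h_4)&=-x^3-10xN_1-22xN_2-8P-10Q,\\
o(h_1h_4^2)&=x^3+8xN_1+20xN_2+16P.
\end{align*}
\end{lem}

\begin{proof}
We have $h_4=\binom{D-1}{3}h_1$, and $\binom{-m-1}{3}=0,0,-1,-4,-10$ for $m=-2,-1,0,1,2$. By Lemma \ref{zero-mode-lem}, $o(h_1^ih_4^l)$ is therefore the sum of the terms with index sum zero in
\[
\nord\bigl(\alpha(-2)+\alpha(-1)+x+\alpha(1)+\alpha(2)\bigr)^i\bigl(-x-4\alpha(1)-10\alpha(2)\bigr)^l\nord.
\]
Expanding gives the five formulas.
\end{proof}

Let $R=\C[x,y]\langle Y,Z,W\rangle$ be the free associative $\C[x,y]$-algebra on $Y,Z,W$; in particular, $x$ and $y$ are central. Define $\tilde y,z,\tilde z\in R$ by the change of variables
\begin{equation}\label{change}
\begin{gathered}
Y=\tfrac1{12}(x^2-2y-\tilde y),\qquad Z=\tfrac1{32}(x^3+2x\tilde y+\tilde z),\\
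W=-\tfrac1{40}(2z+\tilde z+2xy-2x\tilde y-3x^3).
\end{gathered}
\end{equation}
These equations can be solved uniquely for $\tilde y$, $\tilde z$, and $z$, in that order. We can now prove \cite[Theorem 7.1]{AB2}.

\begin{thm}\label{A_2-thm}
Let $a\in\C$, and let $I_2\subset R$ be the two-sided ideal generated by
\begin{gather}
(x^2-y)(x^2-y+2)(x^2-y+4),\label{rel1}\\
(x^2-y+4)Y,\quad(x^2-y+4)Z,\quad(x^2-y+4)W,\label{rel2}\\
Y^2-Y,\quad Z^2,\quad W^2,\quad ZY,\quad YW,\quad ZW-Y,\label{rel3}\\
YZ-ZY-Z,\quad YW-WY+W,\label{rel4}\\
ZW-WZ+\tfrac18(x^2-y)(x^2-y+2)-2Y.\label{rel5}
\end{gather}
There is an algebra isomorphism $R/I_2\cong A_2(M_a(1))$ which sends the classes of $x,y,\tilde y,z,\tilde z$ to the classes of
\[
\alpha(-1)\mathbf 1,\quad\alpha(-1)^2\mathbf 1,\quad\alpha(-1)\alpha(-4)\mathbf 1,\quad\alpha(-1)^2\alpha(-4)\mathbf 1,\quad\alpha(-1)\alpha(-4)^2\mathbf 1,
\]
respectively. Moreover,
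\[
A_2(M_a(1))\cong\C[x]\oplus\C[x]\oplus(\C[x]\otimes M_2(\C))\cong A_1(M_a(1))\oplus(\C[x]\otimes M_2(\C)).
\]
\end{thm}

\begin{proof}
The last statement is Theorem \ref{A_n-thm} for $n=2$. For the first, define a $\C[x]$-algebra homomorphism $\psi:R\to B_2$ by
\[
y\mapsto x^2+2\varepsilon_1+4\varepsilon_2,\qquad Y\mapsto e_{22},\qquad Z\mapsto e_{21},\qquad W\mapsto e_{12}.
\]
This is well defined because the image of $y$ is central. By \eqref{matrices} and Lemma \ref{level-two-lem}, $\psi(x)=o(h_1)$ and $\psi(y)=o(h_1^2)$. If we substitute the five zero modes of Lemma \ref{level-two-lem} for $x,y,\tilde y,z,\tilde z$, the right sides of \eqref{change} become $\frac12N_2$, $\frac12P$, and $\frac12Q$. By \eqref{matrices}, these are $\psi(Y)$, $\psi(Z)$, and $\psi(W)$. Since \eqref{change} is uniquely solvable, $\psi$ sends $x,y,\tilde y,z,\tilde z$ to those five zero modes. By Theorem \ref{A_n-thm}, it remains to show that $\psi$ induces an isomorphism $R/I_2\to B_2$.

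Put $s=x^2-y$, and
\[
c_0=\tfrac18(s+2)(s+4),\qquad c_1=-\tfrac14s(s+4),\qquad c_2=\tfrac18s(s+2).
\]
Since $\psi(s)$ is $0,-2,-4$ on the three summands of $B_2$, the map $\psi$ kills \eqref{rel1} and \eqref{rel2}, and $\psi(c_j)=\varepsilon_j$. It kills \eqref{rel3}--\eqref{rel5} by the multiplication rule for matrix units and the equality $\varepsilon_2=e_{11}+e_{22}$. So $\psi$ factors through $R/I_2$.

By \eqref{rel1} and \eqref{rel2}, $R/I_2$ is spanned over $\C[x]$ by $c_0,c_1,c_2$ and the nonempty words in $Y,Z,W$. By \eqref{rel3} and \eqref{rel4}, in $R/I_2$ we have
\[
Y=ZW,\qquad Z^2=W^2=0,\qquad ZWZ=YZ=Z,\qquad WZW=WY=W.
\]
So each nonempty word equals one of $0$, $Z$, $W$, $ZW$, $WZ$. Also \eqref{rel5} gives $c_2=ZW+WZ$. Hence $R/I_2$ is spanned over $\C[x]$ by
\[
c_0,\quad c_1,\quad WZ,\quad W,\quad Z,\quad ZW.
\]
The map $\psi$ sends these to $\varepsilon_0,\varepsilon_1,e_{11},e_{12},e_{21},e_{22}$, which form a $\C[x]$-basis of $B_2$. Therefore $R/I_2\to B_2$ is bijective.
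\end{proof}

\end{document}
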